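# Determination of the n-genus of a complete graph for n ≥ 6

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n$-genus $\gamma_n(K_p)$ is the least genus of an orientable surface in which $K_p$ has a 2-cell embedding with no face shorter than $n$. Its value for all $p$ was known for $n=3$ and $n=4$. We determine it for every $n\ge 6$ and every $p\ge 5$. Whenever it is defined, it equals the bound given by Euler's formula.

**Keywords:** graph embedding, genus of graph, current graph

## 1. Introduction

Lawrencenko, Chen and Yang [6] introduced the *$n$-genus* $\gamma_n(G)$, the least $h$ such that $G$ has a 2-cell embedding in $S_h$ with every face of length at least $n$. They posed the problem of finding $\gamma_n(K_p)$ for all $3\le n\le p$. The case $n=3$ is the theorem of Ringel and Youngs [8]. The case $n=4$ is the main theorem of [6], reproved and strengthened by Liu et al. [7].

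For larger $n$, embeddings with all faces bounded by $n$-cycles are known for special orders, notably $p\equiv n+1 \pmod{2n}$ with $4\mid n$ [4], $p=2n+1$ with $n$ odd [5], and certain $p\equiv1\pmod{2n}$ [1, 3]. Our main result covers all orders.

**Theorem 1.** *Let $n\ge6$ and $p\ge5$. Let $r$ be the largest integer with $rn\le p(p-1)$ and $r\equiv p(p-3)/2\pmod 2$. If $r\ge1$, in particular if $n\le p$, then*
$$\gamma_n(K_p)=\left\lceil\frac{p\big((n-2)p-3n+2\big)}{4n}\right\rceil+1 .$$
*If $r\le0$, every orientable 2-cell embedding of $K_p$ has a face shorter than $n$.*

For $n=3,4$ the formula is that of [8] and [6]. The problem of [6] is thus solved except for $n=5$, which we do not settle. As in [6], a face may visit a vertex more than once.

Section 2 gives a method for filling in the edges between the vortices of a current graph. Section 3 contains the constructions, and Section 4 proves Theorem 1. Vortices come from [8] and were proposed for this problem in [6]. Gluing along pairs of vertices is related to the diamond sums and graphical surfaces used in [7], and adding two adjacent edges to a face is familiar from Xuong [11].

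## 2. Frames and current schemes

Regard each edge as two opposite arcs. A *trail system* is a partition of the arcs into closed directed trails. Consecutive vertices $s\,v\,t$ of a trail form a *corner* at $v$, and we put $\lambda_v(s)=t$. The permutation $\lambda_v$ is the *link* of $v$, and $c(v)$ is its number of cycles. Call $v$ *simple* if $c(v)=1$. If all vertices are simple, the links are the rotations of an orientable embedding whose faces are the trails. For $K_p$, Euler's formula shows that the number of faces has the parity of $p(p-3)/2$.

A *portal* from $a$ to $a'\ne a$ is a subwalk $a\,u\,a'$ of a trail. It *marks* the cycles of $\lambda_a$ and $\lambda_{a'}$ that contain its *middle* $u$. We use two operations.

- *Merging* two trails at $v$ replaces corners $svt$, $s'vt'$ by $svt'$, $s'vt$. It multiplies $\lambda_v$ by $(t\ t')$.
- *Swapping* portals $aua'$ and $au'a'$ exchanges their places. It preserves all lengths and multiplies $\lambda_a$ and $\lambda_{a'}$ by $(u\ u')$.

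If the transposed vertices lie in different cycles, these cycles are joined. Otherwise their cycle splits into two, one containing each.

A *frame* of $K_p$ is a trail system with the following data. The vertices are divided into ordered pairs, with one *spare* vertex $z$ if $p$ is odd. One pair $(x,y)$ is *special* and the others are *ordinary*. Some pairwise arc-disjoint portals are *chosen*, so that:

(F1) for each pair $(a,a')$, every cycle of $\lambda_a$ and $\lambda_{a'}$ is marked by a chosen portal from $a$ to $a'$;

(F2) $c(a)\equiv c(a')\pmod2$ for each ordinary pair;

(F3) if $z$ exists, it is simple, and some chosen portal goes from $y$ to $z$.

Put $w=z$ if $z$ exists, and $w=y$ otherwise. An *anchor* is a chosen portal of an ordinary pair with middle $w$. A frame is *anchored* if it has one. It is *rooted* if every trail visits $x$ and no chosen portal has middle $x$. An *$n$-frame* is a frame with $\lfloor p(p-1)/n\rfloor$ trails, each of length at least $n$.

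**Lemma 1.** *Let $K_p$ have a frame with $R$ trails of length at least $n$. Suppose that it is rooted, or that all trails are shorter than $3(p-1)$. Let $r\in\{R-1,R\}$ have the parity of $p(p-3)/2$. If $r\ge1$, then $K_p$ has an orientable embedding with $r$ faces of length at least $n$. If $r=R$, the chosen portals remain portals.*

*Proof.* Fix a pair $(a,a')$, and let $W$ be the set of middles of its chosen portals. Let $\alpha,\beta$ be the first-return permutations of $\lambda_a,\lambda_{a'}$ on $W$. By (F1) they have $c(a)$ and $c(a')$ cycles. Permuting the portals by $\pi$ changes them into $\pi\alpha$ and $\beta\pi^{-1}$, and changes no other link or length.

Every even permutation of $W$ is a product of two $|W|$-cycles [2]. Hence $\beta\alpha=\sigma\tau$, where $\sigma$ has one cycle and $\tau$ has one or two, according as $c(a)+c(a')$ is even or odd. Take $\pi=\tau\alpha^{-1}$. After this is done for all pairs, every vertex other than $x$ is simple, and $c(x)\le2$.

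If $c(x)=1$ we are done. Otherwise one transposition at $x$ gives an embedding with $R\pm1$ faces, so $r=R-1$ and $R\ge2$. No trail contains all corners at $x$. This is clear for a rooted frame. In the other case such a trail would have length at least $3(p-1)$, as it has no subwalk $xvx$. So two corners at $x$ lie in different trails and in different cycles. Merge there. ∎

We write current graphs as lists of words. Take *numbered* vertices $\mathbb Z_m$, $m\ge2$, and $k$ *letters*, divided into pairs as in a frame. A *current* is a nonzero element of $\mathbb Z_m$. Each letter $a$ has a *shift* $\delta\in\mathbb Z_m$ and is written $a^\delta$. A *scheme* is a set of cyclic words that together contain every current and letter once, such that the currents and shifts of each word sum to $0$.

Read a word starting at any numbered vertex. At *position* $u$, a current $d$ means the arc from $u$ to $u+d$, and $a^\delta$ means the walk $u\,a\,(u+\delta)$. Each word gives $m$ trails of equal length, called the length of the word. We obtain a trail system of $K_m+\overline K_k$.

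The link of $a^\delta$ is $u\mapsto u+\delta$. If the neighbor $u+d$ of $u$ is named $d$, all numbered vertices have the same link $\lambda$. It is given by $\lambda(\bar s)=t$ for consecutive symbols $s,t$, where $\bar d=-d$ and $\bar a=a$. Let $c$ be its number of cycles.

Unless stated otherwise, an ordinary pair appears as $P=a^\delta,a'^{\,1}$, and the remaining letters appear as $S=x^\xi,y^1$ or $S=x^\xi,y^1,z^1$. Unspecified shifts are determined by the zero sums. A *pad* is a pair $P$ with $\delta=-1$, or a string $d,-d',-d,d'$. The latter is written $Q_d$ or $Q$ if $d'=d+1$, and is *irregular* otherwise. A pad describes a closed walk of length 4.

The formula for $\lambda$ gives three rules.

- Inserting a letter, a pad or the current $m/2$ only lengthens a cycle. A word made of such items forms one cycle.
- Replacing a string $X$ of such items by $e,X,-e$ puts $X$ and $-e$ in a new cycle, and $e$ in the old one.
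- For odd $j$, the words $(d_1,\dots,d_j)$ and $(-d_1,\dots,-d_j)$ together form one cycle.

A *slot* is a letter of shift 1 that is not first in a pair, or two consecutive currents $-d,d+1$ with $\lambda(-d)=-d-1$. Every regular pad ends with a slot. At position $u$, a slot is a portal from $u$ to $u+1$ that marks the same cycle of $\lambda$ at both ends.

We *select* one slot in each cycle of $\lambda$. A pair or pad is selected if its slot is. The scheme is *admissible* if the following hold.

(C1) If $m$ is even, then $y$ is not selected, every ordinary pair has $\delta$ odd, and $z$ is selected when $k=3$.

(C2) If $m$ is odd, then $w$ is not selected and is followed by a current $b$ lying in no selected slot. The first letter of each selected pair has nonzero shift. If $k$ is odd, then $\xi\ne0$. If $k$ is even and $c>2$, some ordinary pair is not selected.

(C3) If $m$ is odd and $c$ is even, some ordinary pair (the special pair if $k=3$) lies in a cycle of $\lambda$ not containing $-b$.

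**Lemma 2.** *Let an admissible scheme with $k\ge4$ be given, together with an anchored frame of $K_k$ on the letters, called the hole. Then permuting portals in their union gives an anchored frame of $K_{m+k}$ with the same special pair. The link of $x$ is not altered.*

*Proof.* Parities of positions refer to $0,\dots,m-1$. For odd $u$, make $(u,u+1)$ an ordinary pair and choose the selected slots at position $u$. Keep the chosen portals of the hole. For an unselected pair of letters, choose all portals $aua'$. For a selected pair, choose those with $u$ even, omitting $u=0$ if $m$ is odd.

The cycles of the scheme at $a^\delta$ are the cosets of $\langle\delta\rangle$. By (C1) and (C2), each contains a chosen middle, and for an ordinary pair their number is odd. So (F1) and (F2) hold for all these pairs. It remains to treat $z$, and also $0$ when $m$ is odd.

Suppose first that $m$ is even or $c$ is odd. If $z$ exists, swap $y\,0\,z$ with the hole's portal from $y$ to $z$. This joins two cycles at $y$ and makes $z$ simple. For even $m$ we now have a frame, with the anchor of the hole.

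Suppose next that $m$ is odd and $c$ is even. Label the hole so that its anchor $awa'$ belongs to the pair in (C3). The portal $aua'$ that is followed by $0$ is chosen. Swap it with the anchor. This joins cycles at $a$ and at $a'$, so the anchor can be dropped from the chosen portals. There is now a portal $w\,a'\,0$, which we swap with $w\,(-b)\,0$. By (C3), two cycles at $0$ are joined. At $w$, a cycle of the hole is joined to the cycle of the scheme, so $z$ is simple if it exists.

For odd $m$, the number $c(0)$ is now odd in both cases. Take one selected slot at position $0$ from each cycle at $0$, and permute these cyclically. This makes $0$ simple and joins an odd number of cycles at $1$, which preserves (F2). Choose $w\,(-b)\,0$.

If $k$ is even, $0$ becomes the spare vertex. The anchor is $a\,0\,a'$ for an unselected ordinary pair, or for any ordinary pair if $c\le2$, since then no slot was moved. If $k$ is odd, $(z,0)$ becomes an ordinary pair and the anchor is $1\,y\,2$. If this is not yet chosen, choose it in place of $x\,1\,y$, which is redundant because $\xi\ne0$. ∎

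The proof is unchanged if the second letter of an unselected ordinary pair has any unit as its shift. Small holes need separate treatment.

**Lemma 3.** *Let an admissible scheme have $f$ words of length at least $n\ge7$. Suppose that $k\in\{3,4\}$, or that $k(k-1)<n$ and $K_k$ has a rooted anchored frame with one trail. If $k=4$ and $9\le n\le12$, suppose also that $m$ is odd, $\delta$ is a unit, and the word containing $S$ has an unselected pad $Q$. Then $K_{m+k}$ has an anchored frame with $fm+\lfloor k(k-1)/n\rfloor$ trails of length at least $n$.*

*Proof.* For $k\ge5$, apply Lemma 2 and merge the trail of the hole with another trail at $x$. This joins two cycles.

For $k=3$, follow the proof of Lemma 2 with the triangles $(xzy)$ and $(xyz)$ as the hole, and replace its third and fourth paragraphs as follows.

- If $m$ is even or $c$ is odd, merge $(xzy)$ into a trail at $x$, merge $(xyz)$ into the visit of $z$ at position $0$, and choose $xzy$. For even $m$ also choose $y\,0\,z$; the selected slot $z$ gives an anchor.
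- Otherwise merge $(xyz)$ at $x$, merge $(xzy)$ into the visit of $y$ at position $m-1$, and swap the resulting portal $z\,y\,0$ with $z\,(-b)\,0$.

For $k=4$, apply Lemma 2 to the hole with trails $q=(x\,y\,a\,a')$ and $O=(x\,a'\,y\,x\,a\,y\,a'\,a)$ and chosen portals $xa'y$, $aya'$. Merging $q$ with a trail of the scheme at $x$ joins two cycles. This suffices for $n\le8$. For $n\ge13$, also merge $O$ with another trail, at the starts of $xa'y$ and of a chosen $xuy$. Both resulting cycles are marked.

For $9\le n\le12$, first swap and drop the anchor of the hole as in Lemma 2, if this was not done already. Then $a,a'$ are simple and $O$ contains a portal $aua'$ with $u\ne0$, which we also drop. Move the copy of $Q$ that starts at $u$ into $O$, and merge $q$ at $x$ into the trail that lost it. If $b$ is the first current of $Q=Q_d$, we ensure $u\ne-b$ by using $Q_{-d-1}$ instead when necessary. Moving an unselected pad affects neither the number of cycles nor their marks. ∎

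## 3. Frames of complete graphs

Put $h=\lfloor (m-1)/2\rfloor$. We begin with a scheme $W(m,k)$ having one word, of length $m-1+2k$. Its pads are $Q_1,Q_3,\dots$ and the ordinary pairs, in this order.

- For even $h$ the word is $(S,\text{pads})$.
- For odd $h$ it is $(S,h,\text{first pad},-h,\text{other pads})$.
- For even $m$ we append $m/2$.

Select a pad in each cycle, except that $z$ is selected in its cycle when $m$ is even and $k$ is odd. If $k=3$ and $m,h$ are both odd, use instead $(h,S,-h,\text{pads})$, and select $y$ and a pad. This scheme is admissible for $k\ge m+3$, and also for $m\ge4$, $k\ge3$ with $(m,k)\ne(4,3),(4,4)$.

**Lemma 4.** *For $p\ge5$ and $1\le R\le p-3$, the graph $K_p$ has a rooted anchored frame with $R$ trails of length at least $n=\lfloor p(p-1)/R\rfloor$.*

*Proof.* We use induction on $p$. Three cases are given explicitly, with their pairs indicated by the portals.

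| $(p,R)$ | trails | chosen portals |
|---|---|---|
| (6,2) | 31423x2yx1y21x4, 41324y12xy4x3y3 | x2y, x3y, 1y2, 132, 314 |
| (6,3) | 1xy3x4y142, 2x1y23y431, 4x2yx34132 | x4y, 1y2, 3y4 |
| (8,5) | 02xy45x35014, 13x5y1241y2, 20x15234y53, 31x2y3043y0, x0510yx4254 | x2y, x5y, 1y2, 3y0, 4y5 |

*Case 1: $R=1$, or $p\in\{2R+1,2R+2\}$.* Let $(u_i,v_i)$, $1\le i\le N$, be the ordinary pairs. Put $T_i=(u_i\,x\,u_i\,y\,v_i)$ for even $p$, and $T_i=(u_i\,x\,u_i\,y\,u_i\,z\,v_i)$ for odd $p$. For each $j<i$, insert $u_i\,u_j\,v_i\,v_j\,u_i$ at the first vertex. Obtain $T_i'$ from $T_i$ by interchanging $u_i$ and $v_i$.

These two trails have length $4i+1$ for even $p$ and $4i+3$ for odd $p$. Together they contribute one cycle at each $u_j$ and $v_j$ with $j\le i$. Choose all $u_ju_iv_j$ with $j<i$, and all $xu_iy$ and $xv_iy$.

Let $p$ be even. Choose $u_iu_1v_i$ for $i\ge2$, and choose the anchor $u_1yv_1$ in place of $xu_1y$. At $x$, merge $T_i$ with $T'_{N+1-i}$ for each $i$, or merge all trails if $R=1$. These mergers join cycles, and all cycles become marked. Some trail contains two chosen portals $xuy$ and $xu'y$. Replace the first by the arc $xy$, and insert $x\,u\,y\,x$ at the start of the second. This adds the missing edge, and each affected cycle contains $u$ or $u'$. For $R\ge3$ the lengths are at least $4R+6=n$.

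Let $p$ be odd. Choose the anchors $u_izv_i$. Permute the portals $yv_iz$ cyclically and choose one of them. Merge $(xzy)$ into $T_N$ at $x$ and $(xyz)$ into $T_N'$ at $z$, and choose $xzy$. Now $z$ is simple. At their original corners at $x$, merge $T_i$ with $T'_{N-i}$ for $i<N$, or merge all trails if $R=1$. For $R\ge2$ the lengths are $4R+2=n$.

For odd $p$ and $R\ge3$ there is a variant. Start from $T_N=(u_N\,x\,v_N\,y\,u_N\,z\,v_N)$, and use $xv_Ny$, $u_Nyv_N$ and $yu_Nz$ as the portals of $T_N,T_N'$ involving $x,y,z$. This variant also has a chosen ordinary portal with middle $y$.

*Case 2: $p\in\{2R-1,2R\}$.* Take the frame for $(p-1,R-1)$, using the variant if $p=2R$. Add a vertex $0$ and a trail $(0\,t_1\,0\,t_2\cdots0\,t_{p-1})$, in which each pair is listed consecutively and $z$ follows $y$. Choose $a\,0\,a'$ for every pair. If $z$ exists, swap $y\,0\,z$ with the old portal from $y$ to $z$. Swap the anchor $awa'$ with $a\,0\,a'$, and choose $w\,a'\,0$ in its place.

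For odd $p$, the vertex $0$ is spare and $a\,0\,a'$ is an anchor. For even $p$, the pair $(z,0)$ is ordinary and $u_Nyv_N$ is an anchor. The least length is $4R-6$ or $4R-2$ respectively, which equals $n$.

*Case 3: $R\ge2$ and $p\ge2R+3$.* Put $m=R$ and $k=p-R$. Apply Lemma 2 to $W(m,k)$ and the frame for $(k,R)$. Fix a corner at $x$ in each trail of the hole, and merge these trails bijectively with those of the scheme. The lengths are at least
$$m-1+2k+\lfloor k(k-1)/m\rfloor=n.$$

Every affected cycle at $x$ contains a numbered vertex $u$. The portal $xuy$ is chosen unless $u=1$ and $m,k$ are odd. In that case we must avoid a cycle whose only numbered vertex is $1$. Once a partner is assigned to the corner $1\,x\,(1+\xi)$, at most one of the other $R-1\ge2$ trails is forbidden for the corner $(1-\xi)\,x\,1$. So a suitable bijection exists.

*Case 4: $p\le2R-2$.* Here $p\ge8$ and $p+2\le n\le2p-5$. Put $k=n+1-p\ge3$ and $m=p-k\ge4$. Then $W(m,k)$ has length $n$, and $\lfloor k(k-1)/n\rfloor=R-m\le k-3$. The case $(m,k)=(4,4)$ is in the table. Otherwise apply the induction hypothesis and Lemma 2 or 3, selecting the ordinary pair when $(m,k)=(5,4)$. The result is rooted. ∎

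If $5\le k\le n-2$, then $\lfloor k(k-1)/n\rfloor\le k-3$. Lemmas 2–4 therefore give the following rule.

(∗) *Let $n\ge7$, and let an admissible scheme have all words of length $n$. If $3\le k\le n-2$ (with the proviso of Lemma 3 for $k=4$), or if $K_k$ has an anchored $n$-frame, then $K_{m+k}$ has an anchored $n$-frame.*

Below, $\Pi$ denotes a regular pad and $*$ a possibly empty string of pads. All currents and pairs not displayed are made into pads, which fill each word up to length $n$. They fit exactly, because the displayed lengths are congruent to $n$ modulo 4 and the total length is correct. Different words use different values of $e$.

**Lemma 5.** *The graph $K_p$ has an anchored $n$-frame in each of these cases:*

(a) *$n\ge8$ is even, $p\ge n-1$ and $p\equiv\pm1\pmod n$;*

(b) *$n\ge7$ is odd, $n\ne9$, and either $p=n\pm1$ or $p=n\equiv3\pmod4$.*

*Proof.* In (a), and in (b) with $p=n+1$, we take $m$ odd. The numbered pairs are $(1,2),\dots,(m-2,m-1)$, and the last is special. Choose the selected slots at odd positions. Permute those at position $m-1$ cyclically, which makes $m-1$ and $0$ simple. In (a), the vertex $0$ is spare and one of the permuted slots gives (F3). The words in (a) have the form $(*)$ if $4\mid n$, and $(e,\Pi,-e,*)$ otherwise.

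For $p\equiv1$, take $m=p$, use no letters, and select $Q_1$. The anchor is $1\,0\,2$.

For $p\equiv-1$, take $m=p-2$ and one ordinary pad $P$, with anchor $a\,0\,a'$. To add the edge $aa'$, replace a portal $aua'$ by the arc $aa'$, and merge the triangle $(u\,a'\,a)$ into the same trail at its next visit to $u$.

- If $4\mid n$, let one word be $(P,Q,*)$ with $Q$ selected, and take $u=m-1$. The link of $u$ splits into two cycles. One contains $a'$ and is marked by $(m-2)\,a'\,(m-1)$, which we choose. The other contains the middle of a selected slot at position $m-1$, and so is marked by the same slot at position $m-2$.
- Otherwise let one word be $(P,-1,Q,1,*)$ with $P,Q$ selected, and take $u=m-2$. The slot of $P$ at $u$ is lost, but its cycle at $u$ is joined to that of $Q$.

For odd $n$ and $p=n+1$, take $m=n$, the trail $(0\,1\cdots m-1)$, and the word $(t^1,-1,Q_2,*)$. The extra trail gives $\lambda(-1)=1$, so there is one cycle, in which we select $Q_2$. If $n\equiv1\pmod4$, replace $Q_2$ by $h,Q_2,-h$ and also select $t$. The pair $(t,0)$ is ordinary, with portal $t\,1\,0$. The anchor is $1\,(m-1)\,2$.

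For the other two cases, take the trails of $W(n-5,3)$, with portals chosen as at the start of Lemma 2. Add the following trails on $x,y,z$ and one or two new vertices.

| $p$ | trails | chosen portals | swap with $y\,0\,z$ |
|---|---|---|---|
| $n-1$ | szy, zsxyzxsyx | xsy, zys | yxz |
| $n$ | yzs, szt, xytzxst, xtysxzy | xty, xzy, szt | ytz |

For $p=n$, choose also $y\,0\,z$. For each odd $u$, insert $s\,u\,s\,(u+1)\,s$ at a corner of $s$ that is not the middle of a chosen portal, and choose $u\,s\,(u+1)$. Do the same for $t$. This gives an anchored frame. For $p=n-1$, distribute the insertions so that the two lengths become $n$ and $n+2$. For $p=n$, bring the first and fourth trails to length $n$ using $s$, and the others using $t$. ∎

**Lemma 6.** *Let $n\ge8$ be even and $p\ge n+2$. Then $K_p$ has an anchored $n$-frame, except possibly when $p=n+2\equiv0\pmod4$ or $(n,p)\in\{(8,10),(8,14)\}$.*

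*Proof.* By Lemma 5, assume $p\not\equiv\pm1\pmod n$. Take $k\equiv1-p\pmod n$ with $3\le k\le n+1$, but use $k=11$ instead of $k=3$ when $n=8$. Then $k\ne n$, and $m=p-k$ is odd. We need $f=(p+k-1)/n\ge2$ words.

| | $n \bmod 4$ | $k$ | first words | other words |
|---|---|---|---|---|
| 1 | 0 | even | $(S,Q,*)$, $(P,*)$ | $(*)$ |
| 2 | 0, $n\ge12$ | odd | $(e,S,-e,*)$, and $(P,*)$ if $k>3$ | $(*)$ |
| 3 | $n=8$ | odd | $(1,-2,S)$, $(-1,2,3,P,-3)$ | $(*)$ |
| 4 | 2 | odd | $(S,Q,*)$ | $(e,\Pi,-e,*)$ |
| 5 | 2 | 4 | $(-1,2,S,Q,*)$, $(1,-2,a^{-1},a'^{\,2},*)$ | $(e,\Pi,-e,*)$ |
| 6 | 2 | even, $\ge6$ | $(-1,2,P,*,S)$, $(1,-2,P,*)$ | $(e,\Pi,-e,*)$ |

In row 6 the first $P$ is a pad. The rows require $h=nf/2-k$ to be at least $2,1,3,f+1,f+2,f$ respectively. This holds outside the excluded cases. Take the values $e$ from the top of $1,\dots,h$, so that all pads are regular.

Select $y$ in rows 2 and 3, the slot $-1,2$ in rows 3 and 5, the first displayed $P$ in rows 3 and 6, and $Q$ in rows 1 and 4. In each other cycle select $\Pi$ or a pad of $*$. In row 4 the number $c$ is odd. In the other rows (C3) holds for the first displayed ordinary pair, or for the special pair if $k=3$.

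Now apply (∗). The holes $K_{n\pm1}$ come from Lemma 5, and the hole $K_{11}$ for $n=8$ comes from row 1. ∎

**Lemma 7.** *Let $n\ge7$ be odd, $n\ne9$, and $p\ge n+2$. Then $K_p$ has an anchored $n$-frame, except possibly when $p=2n+1$ with $n\equiv1\pmod4$, or $(n,p)\in\{(7,12),(11,20)\}$.*

*Proof.* We use induction on $p$ and apply (∗). If $p\le2n-3$, let $k=2n+1-p$. Otherwise take $k\equiv1-p\pmod n$ with $5\le k\le n+4$, making two changes: use $k=2n$ instead of $k=n$ if $n\equiv1\pmod4$, and use $k=3$ for $(n,p)=(7,19)$. Each hole with $k\ge n-1$ is supplied by Lemma 5 or by induction.

Put $m=p-k$ and $f=(p+k-1)/n$, so that $h=\lfloor nf/2\rfloor-k$. The first words are as follows.

| | $m$, $k$ | $n\equiv1\pmod 4$ | $n\equiv3\pmod4$ |
|---|---|---|---|
| 1 | odd, even | $(g,*,S)$, $(-g,*,P)$ | $(g,-d,d+1,*,S)$, $(-g,d,-d-1,*,P)$ |
| 2 | odd, odd | $(g,*,S,e,\Pi,-e)$, $(-g,*,P)$ | $(g,*,S)$, $(-g,*,e,P,-e)$ |
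| 3 | even, even | $(m/2,*,S)$ | $(m/2,g_1,g_2,*,S)$, $(-g_1,g_3,g_4,*,P)$, $(-g_2,-g_3,-g_4,*,P)$ |
| 4 | even, odd | $(m/2,*,S,e,\Pi,-e)$ | $(m/2,*,S)$ |

Each entry forms one cycle of $\lambda$, or two if $e$ occurs. The remaining words are $(T_j,*)$ and $(-T_j,*)$ for $1\le j\le t$, and each such couple forms one cycle. The string $T_j$ has length $\ell$, where:

- for $n\equiv3$, $\ell=3$ and $T_j=j,\alpha_j,-\beta_j$ with $\beta_j-\alpha_j=j$;
- for $n\equiv1$, $\ell=5$ and $T_j=j,\alpha_j,-\beta_j,-d_j,d_j+1$ with $\beta_j-\alpha_j=j+1$.

We find these numbers by nesting, as in Skolem [9]. After $1,\dots,t$, place nested pairs with differences $1,3,5,\dots$. Then place nested pairs with differences $2,4,\dots$ around one unused number $v$. For $\ell=5$ the pair with difference 1 is $d_1,d_1+1$, and the other pairs $d_j,d_j+1$ come last. This uses $\{1,\dots,\ell t+1\}\setminus\{v\}$. Note that $v=1$ if $t=0$, and $v=4$ if $(\ell,t)=(3,1)$.

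In row 1 put $g=v$ and $d=h-1$. In rows 2 and 4 put $e=v$, and in row 2 put $g=h$. In row 3 let $g_1,g_2$ be the even and $g_3,g_4$ the odd numbers among $h-3,\dots,h$.

If $n\equiv1$, $f=3$ and $k\ge6$, replace $(\pm T_1,*)$ by $(\pm2,*,P)$, and take $e=1$. If $f=5$ and $k=2n$, use $(\pm2,*,P)$ and $(\pm4,*,P)$ as the remaining words. Here $h\ge3$ and $h\ge6$ respectively, which suffices.

In all other cases with $n\equiv1$, the currents exist provided $h-\ell t\ge1,2,1,1$ in the four rows. For $n\equiv3$ the bounds are $3,2,4,0$ if $t\le1$, and $3,2,5,1$ if $t\ge2$. Raising $f$ by 2 raises $h-\ell t$ by $n-\ell>0$, so only $f\le7$ needs checking. Substitution shows that, outside the excluded cases, the bounds fail only for $p=n+2$ with $n\equiv3$, and for $n=7$ with $p=13,14,18,25$. We postpone these.

The unused currents form pads, at most one of them irregular. Place that one in a cycle having another pad. Select $z$ in row 4. For $n\equiv3$, select $-d,d+1$ in row 1, both $y$ and $P$ in row 2, and one $P$ in row 3. In every other cycle select a regular pad of $*$ or $\Pi$. In row 1 with $t\ge1$ we have $k\ge6$, and we put an ordinary pad in $(T_1,*)$ to satisfy (C3). In row 2 the displayed $P$ satisfies (C3). The scheme is admissible.

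For the postponed cases, let $A$ denote the two words
$$(1,a^{-1},[\Pi]),\qquad(-1,[a'^{\,-1},s^1],s'^{\,1},*),$$
with ordinary pairs $(a,a')$, $(s,s')$, a pad $\Pi$ of letters, and $s'$ selected.

| $(n,p)$ | $m$ | words | other selected slots |
|---|---|---|---|
| $(n,n+2)$ | 3 | $A$ with $\Pi=S$ | none |
| (7,13) | 4 | $A$, $(2,S)$ | $z$ |
| (7,18) | 7 | $A$, $(2,S)$, $(-2,3,P,-3)$ | $y$, $P$ |
| (7,25) | 14 | $A$, $(7,S)$, $(2,4,-6,P)$, $(-2,-4,6,3,-5,-3,5)$ | $z$, $P$ |
| (7,14) | 6 | $(3,1,2,P)$, $(-2,x^2,[y^1,a^{-1}])$, $(-1,[P],a'^{\,1})$ | first $P$ |

Here $a$ and $a'$ are not consecutive, but both have unit shifts. The two bracketed strings describe closed walks of length 4. Exchange their copies that start at vertex $1$. This changes no length and no number of cycles, and it creates the portal $a\,1\,a'$, which we choose.

The only portal required by Lemma 2 that is lost is $x\,1\,y$ in the last row, where $x\,3\,y$ marks the same cycles. No row invokes (C3). So the proof of Lemma 2 applies. ∎

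## 4. Proof of Theorem 1

An embedding of $K_p$ in $S_h$ with $r'$ faces satisfies
$$2h=2+\frac{p(p-3)}2-r'.$$
If every face has length at least $n$, then $r'n\le p(p-1)$, so $r'\le r$. This gives the lower bound and the last assertion of the theorem. It remains to find an embedding with $r$ faces of length at least $n$.

For $p\le n-2$, use Lemmas 4 and 1. For $p\ge n-1$, the trails of an $n$-frame are shorter than $2n\le3(p-1)$, so Lemma 1 applies to all frames from Lemmas 5–7. We treat the remaining cases in turn.

We use one more operation. Suppose an embedding has a portal from $u$ to $v$, and $s$ is adjacent to neither. Insert $s\,u\,s\,v\,s$ into a face at $s$, and swap $usv$ with the portal. We get an embedding in which this face is longer by 4. We say that the face *absorbs* $(u,v)$ at $s$.

*Case 1: $n\ge8$, and $p=n\equiv0,1\pmod4$, or $p=n+2\equiv0\pmod4$, or $(n,p)=(9,10)$.* The value of $r$ is the same for $n+1$, so the embedding for $(n+1,p)$ serves. It comes from Lemma 5 or from Case 2 or 5.

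*Case 2: $p=n\equiv2\pmod4$, $n\ge10$.* With $m=n-5$, the scheme $W(m,3)$ is an embedding of $K_m+\overline K_3$. Add two vertices $s,t$ and the four hexagons

sxzs0t, tzxt0s, tyxsyz, txyszy.

Swap $xsy$ with $x\,0\,y$, and $z\,s\,0$ with $z\,(-1)\,0$. All vertices are now simple. Absorb $(1,2),\dots,(m-2,m-1)$ at $s$, equally into the first two hexagons, and at $t$, equally into the last two. All faces then have length $n$.

*Case 3: $p=2n+1$ with $n$ odd.* Griggs and McCourt [5] give an orientable embedding in which every face is an $n$-cycle.

*Case 4: $(n,p)=(7,12)$ or $(11,20)$.* Take $m=p-3$ and the words $(1,2,-4,*,3,z^1,-3)$ and $(-1,-2,4,*,x^{-2},y^1)$. The two cycles of $\lambda$ have slots $y$ and $z$. Swap these slots at every odd position. Merge $(xzy)$ into a trail at $x$, and $(xyz)$ into the visit of $z$ at position $m-1$. Swap $y\,z\,0$ with $y\,1\,0$. All vertices are simple, and there are $2m=r$ faces.

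*Case 5: three small graphs.* For $(n,p)=(9,8)$ take the faces

4183172465, 5147537634, 871628123, 827486435, 842573267, 856152136.

For $(8,10)$, the word $(Q_1,Q_3)$ over $\mathbb Z_9$ embeds $K_9$ with nine octagons. Put a new vertex in the face 01870385 and join it to $1,7,5$. The three new faces have lengths $4,6,4$. At the new vertex let them absorb $(0,2)$, $(3,4)$, $(6,8)$, using the portals 052, 324, 628. This gives $r=11$ faces.

For $(8,14)$, apply Lemmas 3 and 1 to the words $(5,S,Q_1)$, $(P,Q_3)$, with $m=10$, $k=4$ and $Q_1,Q_3$ selected. This gives $r=21$ faces.

*Case 6: $n=9$, $p\ge11$.* By Sun [10], $K_p$ has an orientable embedding whose faces are all triangles except for one face $F$, with $3\le|F|\le8$. Three faces with a common vertex can always be merged there into one, since one of the two cyclic ways of doing so keeps the vertex simple.

Fix a vertex $v$ of $F$. Merge $F$ with 2, 4 or 6 triangles at $v$, so that $3t$ triangles remain for some integer $t$. The new face has length $L=p(p-1)-9t$, where $9\le L\le26$, and hence $t+1=r$. It suffices to split the remaining triangles into triples with a common vertex.

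Write $t=(j-1)(p-1)+s$ with $1\le s\le p-1$. Give $v$ quota $0$, give $s$ other vertices quota $3j$, and give the rest quota $3(j-1)$. We assign each triangle to one of its vertices so as to meet the quotas. A set of $u$ vertices, $3\le u<p$, contains at most $u(u-2)/3$ triangular faces, because no link closes up inside it. By Hall's theorem it is enough that
$$u(u-2)\le9\max\{(j-1)(u-1),\ t-j(p-u)\}\qquad(3\le u<p).$$

The first term suffices for $u\le9j-8$, and the two terms agree at $u=p-s$. By convexity of $u(u-2)$, we need only
$$p-s\le9j-8\qquad\text{and}\qquad L+9j\le3(p-1),$$
the latter being the condition at $u=p-1$.

The number $p-9(j-1)=(L+9s)/(p-1)$ is a positive integer. The first inequality says that it is at most $s+1$, which holds if $L<3p-12$. Also $9j\le p+8$, so both inequalities hold for $p\ge19$. For $p=11,\dots,18$ we have $j=2$ and $L=11,15,12,20,21,15,20,18$, and again both hold.

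*Case 7: $n=6$.* We prove by induction that the embedding can be given arc-disjoint portals which, viewed as arcs, partition the vertices into directed paths on two or three vertices.

| $p$ | faces | portals |
|---|---|---|
| 5 | 514324, 541342, 52153123 | 541, 134, 312 |
| 6 | 514523, 542130, 502431, 534012, 041032 | 024, 542, 351 |
| 10 | 514523, 5c2d30, 50c4d1, 534012, 041032, b542ad, 213a0b, b024a1, 431a5b, d5a2cb, 2b3c0d, dca4c1, 4bac5d, a3bc3d, b1cd0a | 5c2, 2d3, 0c4, 4d1, a0b, c0d |

For $p=7,8$ use the 7-frames of Lemma 5. The row $p=6$ is an anchored frame with special pair $(0,4)$. Using it as the hole for the words $A$ over $\mathbb Z_3$, with $\Pi=S$ and $*$ empty, gives a frame of $K_9$ with 11 trails. These three frames have exactly $r$ trails, so Lemma 1 supplies both the embeddings and the portals.

To pass from $p$ to $p+6$, add a disjoint copy of the embedding of $K_6$. Its arc-disjoint portals 542, 213, 340, 024, 431 form a path on all six vertices. Hence the $6p$ missing edges split into copies of $K_{2,3}$ whose two sides carry portals $a\to a'$ and $u\to v\to w$.

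For each copy, add the trail $(a'\,u\,a\,v\,a\,u)$, and swap $uav$ and $aua'$ with the existing portals having the same ends. Then add $(v\,a'\,w\,a\,w\,a')$, and swap $va'w$ and $awa'$ likewise. After each step all vertices are simple, and portals with the same ends remain available. All new faces are hexagons, so the excess $p(p-1)-6r$ is unchanged and the embedding of $K_{p+6}$ is optimal.

This proves Theorem 1. ∎
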